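\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{ex}{Example}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ball}{\mathbf{B}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A Short Proof of the Zero-Error Feedback Capacity Condition for Bounded Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of a theorem of Saberi, Farokhi and Nair: for bounded stabilization of a linear plant over a causal channel with memory, $C_{0f}\ge h_{lin}$ is necessary and $C_{0f}>h_{lin}$ is sufficient. Here $C_{0f}$ is the uniform zero-error feedback capacity and $h_{lin}$ is the topological entropy of the plant. Both directions use the same message set, a maximal separated subset of the image of a ball under the open-loop dynamics, whose size is found by comparing volumes. The stabilizing scheme has one fixed quantizer and one constant gain. Channel outputs are signalled through the plant, and the signal is treated as additional disturbance instead of being cancelled.

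The same argument proves the companion theorem on state estimation. The formula for $C_{0f}$ of finite-state additive noise channels is also derived, from an explicit code that is decoded backwards.
\end{abstract}

\section{Introduction}

The \emph{zero-error feedback capacity} $C_{0f}$ of Shannon \cite{shannon} measures how fast a transmitter that sees the past channel outputs can communicate when no decoding error is tolerated. It also governs worst-case control. Over a noiseless link, the threshold rate for stabilizing a linear plant is its topological entropy $h_{lin}$ \cite{tatikonda,nairevans}. For a disturbed plant and a noisy memoryless channel, Matveev and Savkin showed that almost sure boundedness is decided by comparing $h_{lin}$ with $C_{0f}$ \cite{ms07,msbook}. Sahai and Mitter obtained parallel results for moment stability in terms of anytime capacity \cite{sm1,sm2}, and Nair developed a nonstochastic theory for memoryless channels \cite{nair12,nair13}.

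Saberi, Farokhi and Nair \cite[Thm.~2]{sfn} extended the zero-error condition to general causal channels, with no channel state information and no feedback link. Their converse first reduces control to estimation. It then uses the real Jordan form, Yamamoto's theorem on singular values, and overlap-isolated partitions into hypercuboids, following \cite{nair13}. Their achievability proof imports the existence of contraction quantizers from \cite{msbook}. It combines these with Fekete's lemma, a time-varying quantizer range, and deadbeat control programs. Each block ends with idle channel uses, during which a second deadbeat program removes the effect of the signals sent through the plant.

\subsection{Our contribution}
We prove the same theorem (Theorem~\ref{thm:stab}) without these tools. Let $A$ be the plant matrix, $\ball_1$ the unit ball, and $\mathcal P$ a maximal separated subset of $A^n\ball_1$. The proof has three parts.
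\begin{enumerate}
\item Two volume comparisons give $|\mathcal P|=2^{nh_{lin}+o(n)}$.
\item Since $\mathcal P$ is separated, a stabilizing loop run for $n$ steps is a zero-error feedback code with message set $\mathcal P$.
\item Since $\mathcal P$ is maximal, it is a quantizer. Rescaling it absorbs any bounded disturbance at no cost in rate. The signal sent through the plant is such a disturbance, so it need not be cancelled.
\end{enumerate}
Jordan blocks, eigenvalues on the unit circle and uncontrollable stable modes need no separate treatment. The estimation theorem \cite[Thm.~1]{sfn} becomes a by-product instead of a prerequisite.

Several ingredients are known. The use of maximal separated sets as covers is classical \cite{kt}, and the growth rate in the first part is a form of Bowen's entropy formula for linear maps \cite{bowen}; we prove it in full. Building a code by simulating the plant, and returning channel outputs by moving the plant, appear in \cite{sm1,ms07,msbook} as well as in \cite{sfn}. Applying a stabilizing gain to a shared estimate is standard \cite{tatikonda}. The simplification lies in letting one set serve both directions and in leaving the signal uncancelled.

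We also reprove the other principal result of \cite{sfn}, first reported in \cite{sfnisit}: a finite-state additive noise channel (FSANC) has $C_{0f}=0$ or $C_{0f}=\log q-h_{ch}$. The original proof is already short, so the gain here is smaller. We keep its counting converse and its idea of describing past noise to the receiver. An explicit code replaces its bootstrap from a nearly optimal code, and its Perron--Frobenius estimates are not needed. The code combines iterated description of the noise \cite{ahlswede,ooi} with backward decoding \cite{willems}.

\subsection{Paper organization}
Section~\ref{sec:ch} defines channels and codes. Section~\ref{sec:stab} treats stabilization and estimation, Section~\ref{sec:fsanc} treats FSANCs, and Section~\ref{sec:con} concludes. Appendices~\ref{app:net} and~\ref{app:stab} contain the entire proof of the stabilization theorem.

\subsection{Notation}
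Logarithms are binary, and $x_{i:j}=(x_i,\dots,x_j)$. We fix any norm on $\mathbb R^d$ and use the induced norm for matrices. The closed ball of radius $r$ about the origin is $\ball_r$, and sums of sets are Minkowski sums. A matrix is \emph{stable} if its spectral radius is below one. We use Gelfand's formula, by which $\norm{F^n}^{1/n}$ tends to the spectral radius of $F$ for every matrix norm \cite[Sec.~5.6]{horn}. In particular, $\sum_n\norm{F^n}<\infty$ when $F$ is stable.

\section{Causal Channels and Zero-error Codes}\label{sec:ch}

We recall the model of \cite[Sec.~II]{sfn}, phrased in terms of sequences instead of uncertain variables.

\begin{defi}[Causal channel]
A causal channel has finite input and output alphabets $\mathcal X$ and $\mathcal Y$, and a nonempty set of admissible noise sequences. Its outputs are $Y_i=g_i(Q_{1:i},Z_{1:i})$, where the $g_i$ are given maps and the $Q_i$ are the inputs. Any admissible noise sequence $(Z_i)$ can occur, whatever the inputs.
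\end{defi}

\begin{defi}[Uniform zero-error feedback code]\label{def:code}
Let $\mathcal M$ be a set of $M$ messages, and let $f_i:\mathcal M\times\mathcal Y^{i-1}\to\mathcal X$ for $1\le i\le n$. Starting after $t_0$ channel uses, message $m$ is sent as
\[
Q_{t_0+i}=f_i(m,Y_{t_0+1:t_0+i-1}),\qquad 1\le i\le n.
\]
The maps $f_i$ form a uniform zero-error feedback code, or briefly an $(M,n)$ \emph{code}, if for each $t_0\ge0$ some decoder recovers $m$ from $Y_{t_0+1:t_0+n}$, whatever the noise and the earlier inputs. The capacity $C_{0f}$ is the supremum of $\frac1n\log M$ over all codes.
\end{defi}

Using an $(M,n)$ code $k$ times in succession gives an $(M^k,kn)$ code. Discarding messages from a code leaves a code.

\section{Bounded Stabilization over Causal Channels}\label{sec:stab}

\subsection{Dynamical system and nets}
The plant is
\begin{equation}\label{eq:plant}
X_{t+1}=AX_t+BU_t+V_t\in\mathbb R^d,\qquad t\ge1,
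\end{equation}
with control $U_t$ and disturbance $V_t$. The assumptions are those of \cite{sfn}.
\begin{itemize}
\item[A1:] $X_1$ can be any point of $\ball_l$, and $\norm{V_t}\le D$ for all $t$. The constants $l>0$ and $D\ge0$ are known.
\item[A2:] Initial states, disturbance sequences and channel noise sequences can occur in any combination.
\item[A3:] The disturbance can be identically zero.
\item[A4:] Some eigenvalue of $A$ has modulus greater than one.
\item[A5:] $(A,B)$ is stabilizable, i.e., $A+BG$ is stable for some matrix $G$.
\end{itemize}
The topological entropy of the plant is
\[
h_{lin}:=\sum_{|\lambda_i|\ge1}\log|\lambda_i|,
\]
where the eigenvalues $\lambda_i$ of $A$ are counted with multiplicity.

\begin{defi}[Net]
For $\rho>0$, an $(n,\rho)$-net is a set $\mathcal P\subseteq A^n\ball_1$ whose points are more than $\rho$ apart, and which is maximal under inclusion among such sets.
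\end{defi}

Nets exist and are finite because $A^n\ball_1$ is bounded. By maximality,
\begin{equation}\label{eq:cover}
A^n\ball_1\subseteq\mathcal P+\ball_\rho .
\end{equation}

\begin{lem}\label{lem:net}
Fix $\rho>0$, and let $\mathcal P_n$ be an $(n,\rho)$-net for each $n$. Then $\frac1n\log|\mathcal P_n|\to h_{lin}$ as $n\to\infty$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:net}.
\end{proof}

\subsection{Stabilization}
A \emph{coder-controller} consists of maps
\[
Q_t=\mu_t(X_{1:t}),\qquad U_t=\eta_t(Y_{1:t}),\qquad t\ge1 .
\]
The coder thus sees only the plant state. As in \cite{sfn}, the loop may be started after any number $t_0\ge0$ of channel uses, and $t$ is counted from that moment. The state is \emph{bounded by $K$ at $t_0$} if $\norm{X_t}\le K$ for all $t$ and for all initial states, disturbances, channel noise sequences and earlier channel inputs.

\begin{thm}[Bounded stabilization {\cite[Thm.~2]{sfn}}]\label{thm:stab}
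Let the plant \eqref{eq:plant} satisfy A1--A5 and be controlled over a causal channel.
\begin{itemize}
\item[(a)] If a coder-controller keeps the state bounded by some $K<\infty$ at every $t_0$, then $C_{0f}\ge h_{lin}$.
\item[(b)] If $C_{0f}>h_{lin}$, then there are a constant $K$, a coder, and for each $t_0$ a controller, that keep the state bounded by $K$ at $t_0$. The controller depends on $t_0$ only through the decoders of one fixed code.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix~\ref{app:stab}.
\end{proof}

\begin{rema}\label{rem:start}\leavevmode
\begin{itemize}
\item The quantifiers on $t_0$ are left implicit in \cite{sfn}. Those above are the ones its proof uses, and Section~\ref{sec:start} shows that they are needed.
\item The codes built in (a) have a single decoder for all $t_0$. If this is required in Definition~\ref{def:code}, both parts therefore hold with a single coder-controller.
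\item Consider a time-invariant finite-state channel with arbitrary initial state. Every run started at $t_0$ is also a possible run started at $0$. Decoders and bounds valid at $t_0=0$ are then valid at every $t_0$, and starting times can be ignored.
\end{itemize}
\end{rema}

\subsection{State estimation with channel feedback}
Now let $U_t=0$. A \emph{coder-estimator} consists of maps $Q_t=\mu_t(X_{1:t},Y_{1:t-1})$ and $\hat X_{t+1}=\eta_t(Y_{1:t})$, with $\hat X_1=0$.

\begin{thm}[Bounded estimation {\cite[Thm.~1]{sfn}}]\label{thm:est}
Under A1--A4, both parts of Theorem~\ref{thm:stab} hold with an estimator in place of the controller, and with the error $X_t-\hat X_t$ in place of the state.
\end{thm}
\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

\subsection{Examples on starting times}\label{sec:start}
These examples only delimit the statement of Theorem~\ref{thm:stab}; no proof depends on them. Each uses the plant $X_{t+1}=\frac32X_t+U_t$, for which $0<h_{lin}<1$.

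\begin{ex}[In (a), $K$ must not depend on $t_0$]
Let the inputs be $\pm1$. Let $Y_i=0$ when $i\in\bigcup_{k\ge1}[2^k,2^k+k]$, and $Y_i=Q_i$ otherwise. The outages are arbitrarily long, so $C_{0f}=0$. Send $+1$ if $X_t\ge0$ and $-1$ otherwise, and apply $U_t=-\frac34r_tY_t$. Here $r_1=l$, and $r_{t+1}$ equals $\frac32r_t$ if $Y_t=0$ and $\frac34r_t$ otherwise. By induction $|X_t|\le r_t$. Since the outages have density zero, $r_t\to0$, so the state is bounded at each $t_0$.
\end{ex}

\begin{ex}[In (a), the scheme must not depend on $t_0$]
Fix a ternary sequence $(a_i)$ that contains every finite word. Let the inputs be ternary, with $Y_i=1$ if $Q_i=a_i$ and $Y_i=0$ otherwise. A coder that knows $t_0$ has a noiseless binary channel, so by (b) a common bound is attainable. However, given two messages, some word differs in every position from both inputs that follow an all-zero output history. Where this word occurs in $(a_i)$, both messages produce only zeros. Hence $C_{0f}=0$.
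\end{ex}

\begin{ex}[In (b), the controller may need $t_0$]
Fix a binary sequence $(a_i)$ that contains every finite word, and let $Y_i=Q_i+a_i \bmod 2$. Then $C_{0f}=1$. Every message can produce every output word at some $t_0$, so no code with two messages has a single decoder. By Remark~\ref{rem:start}, no single coder-controller attains a common bound.
\end{ex}

\section{FSANC Model and Capacity Formula}\label{sec:fsanc}

\begin{defi}[FSANC]
Take a finite, strongly connected directed graph with vertex set $\mathcal S$ and at least one edge. Label the edges by elements of $\mathbb Z_q$, with distinct labels on edges that leave the same vertex. The associated FSANC is $Y_i=Q_i+Z_i \bmod q$, where $(Z_i)$ is the label sequence of any infinite walk from any vertex.
\end{defi}

The topological entropy $h_{ch}$ is the logarithm of the spectral radius of the adjacency matrix $\mathcal A$. Let $\mathcal Z_n$ be the set of label words of length $n$, and $N_n:=|\mathcal Z_n|$. The noise in any $n$ consecutive uses lies in $\mathcal Z_n$. The number of walks of length $n$ is the sum of the entries of $\mathcal A^n$, and it lies between $N_n$ and $|\mathcal S|N_n$. Gelfand's formula therefore gives
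\begin{equation}\label{eq:hch}
\tfrac1n\log N_n\to h_{ch}.
\end{equation}

\subsection{Zero-error feedback capacity}
\begin{thm}[{\cite[Thm.~4]{sfn}}]\label{thm:cap}
For an FSANC, either $C_{0f}=0$ or $C_{0f}=\log q-h_{ch}$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:cap}.
\end{proof}

\subsection{Stabilization over FSANCs}
\begin{cor}[Small-Entropy Theorem]
Assume A1--A5. Bounded stabilization over an FSANC is possible if $C_{0f}>0$ and $h_{lin}+h_{ch}<\log q$. It is impossible if $C_{0f}=0$ or $h_{lin}+h_{ch}>\log q$.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:stab} and~\ref{thm:cap} with Remark~\ref{rem:start}, noting that $h_{lin}>0$ by A4.
\end{proof}

\begin{rema}
The hypothesis $C_{0f}>0$ is not stated in \cite[Cor.~2]{sfn}, but it is needed. Let $q=2$, and let the noise be any sequence without two adjacent ones, so that $h_{ch}=\log\frac{1+\sqrt5}{2}<0.7$. Here $C_{0f}=0$ \cite[Prop.~3]{sfn}. To see this, run two messages side by side. When their inputs agree, add no noise. When they differ, flip the symbol in exactly one run, choosing a run that was not flipped at the previous step. The two outputs then coincide. Hence the plant with $A=1.1$ and $B=1$ cannot be stabilized, although $h_{lin}+h_{ch}<1$.
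\end{rema}

\section{Conclusion}\label{sec:con}
The zero-error condition for bounded stabilization follows from three properties of a net: it is separated, it covers, and it grows at rate $h_{lin}$. The channel enters only through the definition of a code, so its memory causes no additional work. Like \cite{sfn}, we make no claim about the boundary case $C_{0f}=h_{lin}$.

\appendices

\section{Proof of Lemma~\ref{lem:net}}\label{app:net}
Write $\mathbb R^d=\mathcal E^u\oplus\mathcal E^s$, where the two $A$-invariant summands belong to the eigenvalues with $|\lambda|\ge1$ and $|\lambda|<1$, respectively. On $\mathcal E^u$, the map $A$ multiplies volume by $2^{h_{lin}}$.

\subsubsection{Lower bound}
Let $\Pi$ be the projection onto $\mathcal E^u$ along $\mathcal E^s$. Applying it to \eqref{eq:cover} gives $A^n(\ball_1\cap\mathcal E^u)\subseteq\Pi\mathcal P_n+\Pi\ball_\rho$. Taking volumes in $\mathcal E^u$,
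\[
2^{nh_{lin}}\vol(\ball_1\cap\mathcal E^u)\le|\mathcal P_n|\vol(\Pi\ball_\rho).
\]
Both volumes are positive, finite and independent of $n$. Hence $\liminf\frac1n\log|\mathcal P_n|\ge h_{lin}$.

\subsubsection{Upper bound}
Fix $a>1$. Let $T$ act as $aA$ on $\mathcal E^u$ and as the identity on $\mathcal E^s$. On each summand, each of $T^{-1}$ and $T^{-1}A$ is either stable or the identity. As $T$ commutes with $A$, there is a constant $c$ with $\norm{T^{-n}}\le c$ and $\norm{T^{-n}A^n}\le c$ for all $n$. The balls $p+\ball_{\rho/2}$, $p\in\mathcal P_n$, are disjoint and lie in
\[
A^n\ball_1+\ball_{\rho/2}\subseteq T^n\ball_{c(1+\rho/2)} .
\]
Taking volumes in $\mathbb R^d$ and using $|\det T|\le a^d2^{h_{lin}}$,
\[
|\mathcal P_n|\le c^d(1+2/\rho)^d\,\big(a^d2^{h_{lin}}\big)^n .
\]
Hence $\limsup\frac1n\log|\mathcal P_n|\le h_{lin}+d\log a$. Now let $a\downarrow1$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:stab} (stabilization)}\label{app:stab}

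\subsubsection{Converse}
Let $\mathcal P_n$ be an $(n,2K/l)$-net. For each $p\in\mathcal P_n$, choose $x_p\in\ball_l$ with $A^nx_p=lp$. To send the message $p$, the transmitter simulates the loop for $n$ steps with $X_1=x_p$ and zero disturbance. It sends $\mu_t(X_{1:t})$ and updates the simulated state with the control $\eta_t(Y_{1:t})$. Since $X_{1:t}$ is a function of $p$ and $Y_{1:t-1}$, this defines maps $f_t$ as in Definition~\ref{def:code}, and they do not involve $t_0$.

The simulation ends in the state $X_{n+1}=lp-\xi$, where
\[
\xi:=-\sum_{t=1}^nA^{n-t}B\,\eta_t(Y_{1:t})
\]
is known to the receiver. By A2 and A3, every run of the simulation is a possible run of the loop. Thus, at every $t_0$,
\begin{equation}\label{eq:decode}
\norm{lp-\xi}\le K .
\end{equation}
The points of $l\mathcal P_n$ are more than $2K$ apart, so \eqref{eq:decode} determines $p$. We have a $(|\mathcal P_n|,n)$ code, and Lemma~\ref{lem:net} gives
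\[
C_{0f}\ge\lim_{n\to\infty}\tfrac1n\log|\mathcal P_n|=h_{lin}.
\]

\subsubsection{Achievability}
We choose the block length first and the scale of the quantizer last.

\emph{Step 1: parameters.} Take an $(M,r)$ code with $\log M>rh_{lin}$. By Lemma~\ref{lem:net}, for large $k$ a $(kr,\frac12)$-net $\mathcal P$ has at most $M^k$ points. Fix such a $k$ and put $n:=kr$. Repetition gives a code of length $n$ with message set $\mathcal P$.

Take $G$ as in A5, and label the outputs so that $\mathcal Y=\{1,\dots,|\mathcal Y|\}$. By A4 and A5 we have $B\ne0$, so some vector $u$ satisfies $\norm{Bu}>2D$. Choose $L\ge l$ with
\begin{equation}\label{eq:L}
\big(|\mathcal Y|\,\norm{Bu}+D\big)\sum_{i=0}^{n-1}\norm{A^i}\le \frac L2 .
\end{equation}

\emph{Step 2: the scheme.} Divide time into blocks of length $n$, starting at $\tau=1,n+1,2n+1,\dots$. In each block the coder sends one point $p\in\mathcal P$. Each end keeps a copy of the recursion
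\begin{equation}\label{eq:model}
\hat X_{t+1}=(A+BG)\hat X_t+J_t,\qquad\hat X_1=0,
\end{equation}
where $J_t=Lp$ at the last step of a block and $J_t=0$ otherwise. The coder uses the point it sent, and the controller uses the point it decoded. The control is
\[
U_t=G\hat X_t+Y_t\,u .
\]
Put $E_t:=X_t-\hat X_t$. At time $\tau$, the coder selects a point $p\in\mathcal P$ that minimizes $\norm{A^nE_\tau-Lp}$. The next step shows how it obtains the feedback that the code requires.

\emph{Step 3: the error is bounded.} We claim that at each block start $\tau$ the two copies of $\hat X_\tau$ agree and $\norm{E_\tau}\le L$. This holds for $\tau=1$. Suppose it holds for $\tau$. The copies then agree for $\tau\le t<\tau+n$, so at time $t+1$ the coder can compute
\[
W_t:=X_{t+1}-AX_t-BG\hat X_t=Y_t\,Bu+V_t .
\]
Because $\norm{Bu}>2D$, the output $Y_t$ is the only $y\in\mathcal Y$ with $\norm{W_t-yBu}\le D$. The coder thus learns $Y_t$ before it sends $Q_{t+1}$, and it can run the code. The controller decodes $p$ correctly at time $\tau+n-1$, so the copies agree at time $\tau+n$.

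Subtracting \eqref{eq:model} from \eqref{eq:plant} gives $E_{t+1}=AE_t+W_t-J_t$. Therefore
\[
E_{\tau+n}=(A^nE_\tau-Lp)+\sum_{i=0}^{n-1}A^{n-1-i}W_{\tau+i}.
\]
The first term has norm at most $L/2$, by \eqref{eq:cover} applied to the point $A^nE_\tau/L$. The sum has norm at most $L/2$, by \eqref{eq:L}. This proves the claim. Inside a block, the same recursion and \eqref{eq:L} give
\[
\norm{E_{\tau+j}}\le L\norm{A^j}+L/2,\qquad 0\le j<n .
\]

\emph{Step 4: the state is bounded.} The recursion \eqref{eq:model} is stable, and its input satisfies $\norm{J_t}\le L\norm{A^n}$. Hence $X_t=E_t+\hat X_t$ is bounded by
\[
K:=L\Big(\tfrac12+\max_{0\le j<n}\norm{A^j}+\norm{A^n}\sum_{i\ge0}\norm{(A+BG)^i}\Big).
\]
Apart from the decoders, nothing in the construction depends on $t_0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:est} (estimation)}\label{app:est}
For the converse, simulate the uncontrolled plant and its coder as in Appendix~\ref{app:stab}. Now $X_{n+1}=lp$, so \eqref{eq:decode} holds with $\xi:=\eta_n(Y_{1:n})$, and the conclusion follows as before.

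For achievability, use Steps~1--3 with $G=0$ and $u=0$. The condition $\norm{Bu}>2D$ served only to convey $Y_t$ to the coder, which the feedback link now does. Stability of $A+BG$ was used only in Step~4. \hfill$\square$

\section{Proof of Theorem~\ref{thm:cap} (capacity formula)}\label{app:cap}

\subsubsection{Converse}
Start an $(M,n)$ code at $t_0=0$. The output word determines the message, hence the inputs, and hence the noise word. Thus $MN_n\le q^n$. For the $k$-fold repetition this reads $M^kN_{kn}\le q^{kn}$. Letting $k\to\infty$ and using \eqref{eq:hch} gives $\frac1n\log M\le\log q-h_{ch}$.

\subsubsection{Achievability}
Suppose $C_{0f}>0$, so that $h_{ch}<\log q$ by the converse. Fix $n$. Repeating any code with two messages gives an auxiliary code with message set $\mathcal Z_n$, of some length $\ell$. Put $M_n:=\lfloor q^n/N_n\rfloor$, and fix a word $z^0\in\mathcal Z_n$ and an injection
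\[
\varphi:\{1,\dots,M_n\}\times\mathcal Z_n\to\mathbb Z_q^n .
\]

To send $(m_1,\dots,m_b)$, use $b$ blocks of length $n$. In block $j$, transmit $\varphi(m_j,z^{j-1})$ and find the noise word $z^j$ of that block from the feedback. Finally, send $z^b$ with the auxiliary code.

The receiver first decodes $z^b$. Knowing $z^j$, it subtracts this word from the output of block $j$ and inverts $\varphi$, which yields $m_j$ and $z^{j-1}$. Doing so for $j=b,\dots,1$ recovers the whole message, at any starting time. This is an $(M_n^b,bn+\ell)$ code, and $\ell$ does not depend on $b$. Letting $b\to\infty$,
\[
C_{0f}\ge\tfrac1n\log\lfloor q^n/N_n\rfloor .
\]
Since $h_{ch}<\log q$, the ratio $q^n/N_n$ tends to infinity. By \eqref{eq:hch}, the right-hand side therefore tends to $\log q-h_{ch}$. \hfill$\square$

\end{document}
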